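# A short proof of the sharp bound on the number of bases of a matroid with no long line minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Pol, Walsh and Wigal proved an upper bound on the number of bases of a matroid with no $U_{2,t+2}$-minor, which is sharp when $t$ is a prime power. We derive it from one application of the Cauchy–Schwarz inequality and one of Jensen's inequality. The proof uses no induction and no optimisation over weights. It also avoids Kung's bound on the number of points, which instead follows from the first step.

## 1. Introduction

We use standard matroid terminology [10]. Write $b(M)$ for the number of bases of a matroid $M$. Let $\mathrm{ex}(n,r,U)$ be the maximum of $b(M)$ over all $n$-element rank-$r$ matroids with no $U$-minor, and let $\pi(r,U)=\lim_{n\to\infty}\mathrm{ex}(n,r,U)/\binom nr$. Put
$$
P(r,t)=\prod_{k=0}^{r-1}\frac{t^r-t^k}{t^r-1}.
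$$

**Theorem 1** (van der Pol, Walsh and Wigal [11, Theorems 1.2 and 4.5]). *Let $n\ge r\ge1$ and $t\ge2$ be integers.*

*(a) Every $n$-element rank-$r$ matroid $M$ with no $U_{2,t+2}$-minor satisfies*
$$
r!\,b(M)\le n^r P(r,t).
$$

*(b) If $t$ is a prime power, this bound is attained whenever $n$ is a multiple of $(t^r-1)/(t-1)$. Moreover, $\pi(r,U_{2,t+2})=P(r,t)$ and*
$$
\lim_{r\to\infty}\pi(r,U_{2,t+2})=\prod_{j=1}^{\infty}(1-t^{-j}).
$$

### Previous proofs

The construction in (b) is the one Ellis, Ivan and Leader [4] used for daisy-free hypergraphs. The substance of the theorem is (a).

The proof in [11] starts from Kung's theorem [8] that $M$ has at most $(t^r-1)/(t-1)$ parallel classes. It then bounds the Lagrangian of $M$ by a double induction on rank and size, using Lagrange multipliers and Euler's identity.

Alon [1] had treated the binary case, and Ellis, Ivan and Leader [5] independently treated $\mathbb F_t$-representable matroids. The argument in [5] is an induction on the dimension for weighted families. It rests on a calculus lemma that maximises the generally non-concave function $\sum_j\alpha_j(1-\alpha_j)^{r-1}$ on a simplex. With Kung's theorem added, it extends to all of (a), and this is the simplest earlier route that I know.

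The representable case also follows from Kovačević's theorem [7] that uniform sampling maximises the probability of independence in a transitive matroid.

### What is new

The contribution is a direct proof of (a). Both earlier routes to (a) need a bound on the number of points, an induction on the rank, and the solution of an optimisation problem on a simplex. The proof here needs none of these. It rests on one observation:

> In the flag of flats spanned by a uniformly random ordered basis, the expected size of each layer is at most $t$ times that of the previous layer.

This is checked inside a rank-two minor, where the hypothesis applies directly. In a projective geometry of order $t$ the layers grow by a factor of exactly $t$, which explains why the resulting bound is sharp.

Sections 2 and 3 prove Theorem 1 in full. Section 4 records some by-products that are not needed for the theorem.

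Two ingredients are standard. Step 3 below is Knuth's tree-size estimator [6] followed by Jensen's inequality, and is a form of the entropy method of counting (compare [12]). Reducing a matroid inequality to the parallel classes of a rank-two matroid is familiar from work on log-concavity [2, 3]. Also, the case $k=r-1$ of inequality (2) below is implicit in Luo's work on positive codegrees [9], where it comes from a different and longer argument that applies to all daisy-free hypergraphs.

## 2. Proof of the upper bound

Choose $(x_1,\dots,x_r)$ uniformly at random from the $r!\,b(M)$ ordered bases of $M$. Put
$$
F_k=\mathrm{cl}\{x_1,\dots,x_k\},\qquad A_i=|F_i\setminus F_{i-1}|,\qquad D_k=n-|F_k|.
$$
Thus $F_0$ is the set of loops, and $D_k=A_{k+1}+\dots+A_r$. Write $a_i=\mathbb E A_i$.

**Step 1: the layers.** We claim that
$$
a_{i+1}\le t\,a_i\qquad(1\le i<r). \tag{1}
$$

Condition on the flat $F_{i+1}$ and on all entries other than $x_i$ and $x_{i+1}$. Then $(x_i,x_{i+1})$ is a uniformly random ordered basis of the loopless rank-two minor $L=(M|F_{i+1})/F_{i-1}$. That is, it is a uniformly random pair of elements from different parallel classes of $L$.

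Let these classes have sizes $y_1,\dots,y_m$, with sum $s$. Since $M$ has no $U_{2,t+2}$-minor, $m\le t+1$. Exactly $y_j(s-y_j)$ of the pairs have $x_i$ in the $j$th class, and for these pairs $A_i=y_j$ and $A_{i+1}=s-y_j$. As $s-y_j=\sum_{l\ne j}y_l$ has at most $t$ terms, Cauchy–Schwarz gives
$$
\sum_j y_j(s-y_j)^2\;\le\; t\sum_j y_j\sum_{l\ne j}y_l^2\;=\;t\sum_l y_l^2(s-y_l).
$$
The left side is the sum of $A_{i+1}$ over all the pairs, and the right side is $t$ times the sum of $A_i$. Averaging over the conditioning proves (1).

**Step 2: the flats.** By (1), the numbers $a_i/t^{i-1}$ are non-increasing in $i$. So their mean, weighted by $t^{i-1}$, does not increase when the first $k$ terms are discarded:
$$
\frac{a_{k+1}+\dots+a_r}{t^k+\dots+t^{r-1}}\le\frac{a_1+\dots+a_r}{1+\dots+t^{r-1}}.
$$
The left numerator is $\mathbb E D_k$, and the right numerator is at most $n$. Hence
$$
\mathbb E D_k\le n\,\frac{t^r-t^k}{t^r-1}\qquad(0\le k<r). \tag{2}
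$$

**Step 3: the count.** An ordered basis can also be built one element at a time, each chosen uniformly from outside the closure of the earlier ones. This procedure produces a given ordered basis with probability $1/(D_0\cdots D_{r-1})$. These numbers therefore sum to $1$ over all ordered bases, so their average under the uniform distribution is $1/(r!\,b(M))$.

The function $1/(z_0\cdots z_{r-1})=\exp(-\sum_k\log z_k)$ is convex for positive $z_k$. By Jensen's inequality,
$$
\frac1{r!\,b(M)}=\mathbb E\,\frac1{D_0\cdots D_{r-1}}\;\ge\;\frac1{\mathbb E D_0\cdots\mathbb E D_{r-1}}. \tag{3}
$$
Together, (2) and (3) give $r!\,b(M)\le n^rP(r,t)$. This proves Theorem 1(a). ∎

## 3. Sharpness and the limit

Let $t$ be a prime power, put $N=(t^r-1)/(t-1)$, and suppose $n=cN$ for an integer $c$. Following [4], take $c$ copies of one nonzero vector from each one-dimensional subspace of $\mathbb F_t^r$.

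Every minor of the resulting matroid is $\mathbb F_t$-representable, and $\mathbb F_t^2$ has only $t+1$ one-dimensional subspaces. So there is no $U_{2,t+2}$-minor. Exactly
$$
c\,\frac{t^r-t^k}{t-1}=n\,\frac{t^r-t^k}{t^r-1}
$$
elements lie outside the span of any $k$ independent elements. Hence there are exactly $n^rP(r,t)$ ordered bases.

For arbitrary $n\ge N$, take $c=\lfloor n/N\rfloor$ and add $n-cN$ zero vectors. With (a), this gives
$$
(n-N)^rP(r,t)\le r!\,\mathrm{ex}(n,r,U_{2,t+2})\le n^rP(r,t).
$$
Thus $\pi(r,U_{2,t+2})$ exists and equals $P(r,t)$. Finally,
$$
P(r,t)=(1-t^{-r})^{-r}\prod_{j=1}^{r}(1-t^{-j})\longrightarrow\prod_{j=1}^\infty(1-t^{-j})\qquad(r\to\infty),
$$
because $1-rt^{-r}\le(1-t^{-r})^r\le1$. This proves Theorem 1(b). ∎

## 4. By-products

Throughout this section, $M$ is as in Theorem 1(a), and $t\ge2$ is any integer.

**Corollary 2** (Kung [8]). *If $M$ is simple, then $n\le1+t+\dots+t^{r-1}$.*

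*Proof.* Here $a_1=1$ and $n=a_1+\dots+a_r$. Apply (1). ∎

**Corollary 3** (the Lagrangian bound [11, Theorem 4.4]). *For all nonnegative weights $w_e$ on the elements of $M$,*
$$
r!\sum_{B\text{ a basis}}\ \prod_{e\in B}w_e\le P(r,t)\Big(\sum_e w_e\Big)^r.
$$

*Proof.* For positive integer weights, replace each element $e$ by $w_e$ parallel copies (or $w_e$ loops, if $e$ is a loop). This creates no $U_{2,t+2}$-minor, so Theorem 1(a) applies. The general case follows by homogeneity and continuity. ∎

**Corollary 4.** *Equality holds in Theorem 1(a) if and only if, for each $0\le k\le r$, every rank-$k$ flat of $M$ has exactly $n(t^k-1)/(t^r-1)$ elements. In particular, equality requires $n$ to be a multiple of $(t^r-1)/(t-1)$.*

*Proof.* Equality in the theorem forces equality in (3), and in (2) for every $k$. The function used in (3) is strictly convex, so each $D_k$ is constant, with value $n(t^r-t^k)/(t^r-1)$. Every rank-$k$ flat is $F_k$ for some ordered basis, so it has the stated size.

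Conversely, if the flats have these sizes, then choosing elements one at a time gives exactly $n^rP(r,t)$ ordered bases. The last assertion is the case $k=1$. ∎

The argument also shows that the bound holds one factor at a time. Let $I_k$ be the number of ordered independent $k$-sets of $M$.

**Proposition 5.** *For $0\le k<r$,*
$$
\frac{I_{k+1}}{I_k}\le n\,\frac{t^r-t^k}{t^r-1}.
$$

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Choose an ordered independent set $(x_1,\dots,x_k)$ uniformly at random, and define $F_i$, $A_i$, $D_i$ and $a_i$ as before for $i\le k$. Put $d=\mathbb E D_k=I_{k+1}/I_k$. Step 1 applies unchanged and gives $a_{i+1}\le ta_i$ for $1\le i<k$.

Put $T=t+\dots+t^{r-k}$, and condition on $x_1,\dots,x_{k-1}$. Then $x_k$ is a uniformly random element of the loopless matroid $M/F_{k-1}$, which has at most $T+1$ parallel classes by Corollary 2. Let these classes have sizes $y_j$, with sum $s=A_k+D_k$. By Cauchy–Schwarz, the conditional mean of $A_k$ is
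$$
\frac1s\sum_jy_j^2\ge \frac{s}{T+1}.
$$
Averaging gives $(T+1)a_k\ge a_k+d$, that is, $a_k\ge d/T$. Therefore
$$
n-d\;\ge\;a_1+\dots+a_k\;\ge\;\frac{1+\dots+t^{k-1}}{t^{k-1}}\cdot\frac dT\;=\;\frac{t^k-1}{t^r-t^k}\,d,
$$
which rearranges to the claim. ∎

Multiplying these inequalities gives
$$
I_k\le n^k\prod_{i=0}^{k-1}\frac{t^r-t^i}{t^r-1}\qquad(1\le k\le r).
$$
This extends the bound of Ellis, Ivan and Leader on independent tuples [5, Corollary 3] from $\mathbb F_t$-representable matroids to all matroids with no $U_{2,t+2}$-minor.
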